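\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand\hg{\mathscr H_g}
\newcommand\ag{\mathscr A_g}
\newcommand\sco{\mathscr O}
\newcommand\bp{\mathbb P}
\newcommand\ff{\mathbb F}
\newcommand\fg{\mathfrak g}
\DeclareMathOperator\dv{div}
\DeclareMathOperator\Div{Div}
\DeclareMathOperator\mult{mult}
\DeclareMathOperator\pic{Pic}
\DeclareMathOperator\sym{Sym}
\DeclareMathOperator\SL{SL}

\title[The hyperelliptic Schottky problem in characteristic $2$]{The Schottky problem for ordinary hyperelliptic curves in characteristic $2$}
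\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an ordinary principally polarized abelian variety of dimension $g\geq 2$ in characteristic $2$, with irreducible symmetric theta divisor $\Theta$. We prove that at least $g(g+1)/2$ of the $2^g$ two-torsion points of $A$ are smooth points of $\Theta$, and that equality holds exactly when $A$ is the Jacobian of a hyperelliptic curve. Equivalently, $A$ is a hyperelliptic Jacobian exactly when the third logarithmic derivatives of its theta function are linear combinations of the second ones. We also prove a Thomae formula, which recovers the curve from $A$.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $2$ and an integer $g\geq 2$. Write $\hg$ and $\ag$ for the moduli stacks over $k$ of smooth hyperelliptic curves of genus $g$ and of principally polarized abelian varieties of dimension $g$. A \emph{theta divisor} on such an abelian variety $A$ is an effective divisor inducing the polarization; it is always reduced. We call $A$ \emph{indecomposable} if its theta divisors are irreducible, and \emph{ordinary} if $A[2](k)$ has $2^g$ elements. The symmetric theta divisors $\Theta$ form a single orbit under $A[2](k)$, so the number
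\[
n(A):=\#\{a\in A[2](k) : \mult_a\Theta=1\}
\]
does not depend on which one we use.

Landesman \cite[Theorem 1.2]{Lan} proved that the hyperelliptic Torelli map is an immersion away from characteristic $2$, while over $k$ it is radicial and its differential has a kernel of dimension $g-2$. Our aim is to identify the image of $\hg\to\ag$. This is the hyperelliptic case of the Schottky problem. Over the complex numbers it has the following classical solution.

\begin{theorem}[{Mumford \cite[Chapter IIIa, \S9]{Mum}, Poor \cite{Poor}}]
\label{theorem:mumford}
An indecomposable complex principally polarized abelian variety of dimension $g$ is a hyperelliptic Jacobian if and only if the following holds. Its symmetric theta divisors can be labelled, compatibly with their affine structure and parity, by the unordered partitions $T\sqcup T'$ of a set of size $2g+2$ with $|T|\equiv g+1 \bmod 2$, in such a way that every divisor with $|T|\neq g+1$ contains the origin.
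\end{theorem}

No criterion of this form can work over $k$. On every ordinary $A$, a symmetric theta divisor contains all the $2$-torsion points but one (Lemma \ref{lemma:addition}). We show that one should instead ask how many of these points are smooth.

To state the result, let $\fg$ be the space of invariant vector fields on an ordinary $A$, and let $\Theta$ be the unique symmetric theta divisor with $0\notin\Theta$. For $D,E\in\fg$ there is a canonical rational function $\wp_{D,E}$ on $A$ which plays the role of $DE\log\theta$; see \S\ref{subsection:wp}.

\begin{theorem}
\label{theorem:main}
Let $A$ be an ordinary indecomposable principally polarized abelian variety of dimension $g\geq 2$ over $k$. Then
\[
n(A)\geq \binom{g+1}{2},
\]
and the following are equivalent.
\begin{enumerate}
\item $A$ is the polarized Jacobian of a smooth hyperelliptic curve.
\item $n(A)=\binom{g+1}{2}$.
\item The group $A[2](k)$ has a basis such that $\Theta$ is singular at every sum of three or more distinct basis elements.
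\item The $k$-linear span of the functions $\wp_{D,E}$ is stable under differentiation by $\fg$.
\end{enumerate}
\end{theorem}

The proof is completed in \S\ref{section:proof}. Condition (3) is the counterpart of Theorem \ref{theorem:mumford}. Condition (2) says more: a count alone detects hyperelliptic Jacobians, with no hypothesis on how the points are arranged, and these Jacobians are the unique extremal case of a general inequality. Over $\mathbb C$ counting is not enough. Varley's fourfold \cite{Var} is not a Jacobian, although it has ten vanishing even theta constants, as does a hyperelliptic Jacobian of genus $4$. Condition (4) says that in characteristic $2$ ordinary hyperelliptic Jacobians are cut out by \emph{linear} differential equations for $\log\theta$ with constant coefficients.

We can also write down the curve. In \S\ref{subsection:wp} we attach to each nonzero $a\in A[2](k)$ a canonical \emph{theta constant} $c_a\in k$, which is zero exactly when $\Theta$ is singular at $a$. An ordinary hyperelliptic curve of genus $g$ has an equation
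\begin{equation}
\label{equation:curve}
y^2+y=\sum_{i=0}^g\frac{\alpha_i}{u-b_i},
\end{equation}
with the $b_i\in k$ distinct and $\alpha_i\in k^\times$; see \cite{EP} or \cite[\S5.1]{Lan}. Let $P_i$ be the Weierstrass point over $b_i$.

\begin{theorem}[Thomae formula]
\label{theorem:thomae}
On the Jacobian of \eqref{equation:curve}, the nonzero theta constants are those of the points $P_i-P_j$ with $i\neq j$. Denoting these by $c_{ij}$, we have
\begin{equation}
\label{equation:thomae}
c_{ij}^2=\frac{\alpha_i\alpha_j}{(b_i-b_j)^2}.
\end{equation}
The assignment $p_{ij}=c_{ij}^{-1}$ is a bijection from isomorphism classes of ordinary hyperelliptic curves of genus $g$ with ordered Weierstrass points to families $(p_{ij})$ in $k^\times$, indexed by the two-element subsets of $\{0,\dots,g\}$, such that
\[
p_{ij}p_{lm}+p_{il}p_{jm}+p_{im}p_{jl}=0\qquad\text{for all distinct } i,j,l,m.
\]
\end{theorem}

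The branch points have $g-2$ moduli and enter \eqref{equation:thomae} only through their squares. This matches the dimension of the kernel found in \cite{Lan}.

\begin{remark}
Both theorems concern $k$-points of the ordinary locus, and we do not obtain an intrinsic criterion for non-ordinary $A$. Theorem \ref{theorem:main} does determine the whole hyperelliptic locus by specialization: an indecomposable $A$ of any $2$-rank is a hyperelliptic Jacobian if and only if it lies in the closure of the locus described there. Indeed, ordinary curves are dense in $\hg$. Conversely, a limit of Jacobians in $\ag$ is the Jacobian of a curve of compact type. That curve is smooth if the theta divisor is irreducible, and hyperellipticity is a closed condition on smooth curves. These facts can be found in \cite[\S\S2, 5, 6]{Lan}.
\end{remark}

\begin{remark}
The closest earlier work in characteristic $2$ is that of Laszlo and Pauly \cite[\S\S2--3]{LP}. They construct the canonical basis of second order theta functions and, following Sekiguchi, the addition formula of Lemma \ref{lemma:addition}. For Jacobians they also compute the tangent hyperplanes to $\Theta$ at $2$-torsion points, introduce constants which detect the singular ones, and observe that at least one such point is smooth. We reprove what we need in the form in which we use it. Our Proposition \ref{proposition:bound} is an analog of Sasaki's theorem \cite{Sas} on second derivatives of complex theta functions, and Proposition \ref{proposition:pfaffian} takes the place of the Frobenius formula in Mumford's proof \cite[Chapter IIIa, \S7]{Mum}.

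Over $\mathbb C$, further characterizations of hyperelliptic Jacobians have been found recently \cite{MP,HJ}, including a proof of Beauville's conjecture in \cite{MP}. The criteria for Jacobians in arbitrary characteristic in \cite{Mat,Col,Mun} take suitable subvarieties of $A$ as their input. We use one of them after producing a curve from the $2$-torsion data.
\end{remark}

The proof of Theorem \ref{theorem:main} has two steps. In the first, we use the Cartier operator to show that the Gauss map of $\Theta$ is dominant. It follows that no quadric contains all the smooth $2$-torsion points, which gives the inequality. If equality holds, each of these points determines a quadric in $\bp^{g-1}$, and additive relations among the points become multiplicative relations among the quadrics modulo squares. Unique factorization then forces the points to be the edges of a complete graph. In the second step, this configuration gives a Pfaffian identity for theta functions, from which we construct a curve of degree $g$ in $A$.

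Section \ref{section:background} sets up theta functions on ordinary abelian varieties. The two steps above occupy \S\ref{section:gauss} and \S\ref{section:curve}. In \S\ref{section:hyperelliptic} we study hyperelliptic Jacobians and prove Theorem \ref{theorem:thomae}, and in \S\ref{section:proof} we deduce Theorem \ref{theorem:main}.

\section{Background}
\label{section:background}

In this section $A$ is an ordinary principally polarized abelian variety of dimension $g$ over $k$, and $\Theta$ is a symmetric theta divisor. Put $G:=A[2](k)\simeq\ff_2^g$ and $\Theta_z:=\Theta+z$ for $z\in A(k)$. Since the polarization is principal, $\Theta_z\sim\Theta$ only for $z=0$.

We use two facts about logarithmic forms throughout. First, if a rational function $f$ on an abelian variety has divisor divisible by $2$, then $f$ is locally a unit times a square. So $df/f$ is regular, hence invariant. The second fact is the following.

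\begin{lemma}
\label{lemma:cartier}
Let $f_1,\dots,f_r$ be nonzero rational functions on a variety over $k$. The space of $k$-linear relations among the forms $df_i/f_i$ has a basis in $\ff_2^r$.
\end{lemma}
\begin{proof}
The Cartier operator sends $\sum\lambda_i\,df_i/f_i$ to $\sum\lambda_i^{1/2}\,df_i/f_i$. So the space of relations is stable under taking square roots of all coordinates. Its reduced row echelon basis is unique, and therefore has entries in $\ff_2$.
\end{proof}

\subsection{Weights}
\label{subsection:weights}

For $a\in G$ choose a rational function $x_a$ with divisor $2\Theta_a-2\Theta$, taking $x_0=1$. Put $\omega_a:=dx_a/x_a$, an invariant form. By the theorem of the square, $x_ax_b/x_{a+b}$ is a square, so $a\mapsto\omega_a$ is additive. If $\omega_a=0$ then $x_a$ is a square, so $\Theta_a\sim\Theta$ and $a=0$. Lemma \ref{lemma:cartier} now shows that $a\mapsto\omega_a$ induces an isomorphism
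\[
G\otimes_{\ff_2}k\simeq H^0(A,\Omega^1_A)=\fg^\vee .
\]
We regard $G$ as a subset of $\fg^\vee$ and write $a(D)$ for $\omega_a(D)$.

Say that a rational function $f$ has \emph{weight} $a\in G$ if $Df=a(D)f$ for all $D\in\fg$. Then $x_a$ has weight $a$. Hence the $x_a$ are linearly independent, and they form a basis of the $2^g$-dimensional space of functions with poles bounded by $2\Theta$. Let $\theta$ be the canonical section of $\sco_A(\Theta)$ and set
\[
X_a:=x_a\theta^2\in H^0(A,\sco_A(2\Theta)).
\]
The divisor of $X_a$ is $2\Theta_a$.

For $D\in\fg$, the operator $D^2$ is again an invariant vector field, and applying it to $x_a$ shows $a(D^2)=a(D)^2$. In particular $D^2=D$ whenever $a(D)\in\ff_2$ for all $a\in G$. So $\fg$ has a basis of commuting idempotents, and every rational function on $A$ is uniquely a sum of functions of the various weights. Weights add under multiplication and are preserved by translation. The same holds for rational functions on $A\times A$ if we let $\fg$ act on the first variable.

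\subsection{The addition formula}

Let $\sigma,\delta:A\times A\to A$ be the maps $(z,w)\mapsto z+w$ and $(z,w)\mapsto z-w$.

\begin{lemma}[{cf.\ \cite[\S2]{LP}}]
\label{lemma:addition}
Exactly one point of $G$ lies outside $\Theta$. Translate $\Theta$ so that this point is $0$. Then there is a unique scaling of the $x_a$ with $x_0=1$ for which the section $\sum_{a\in G}X_a(z)X_a(w)$ has divisor $\sigma^*\Theta+\delta^*\Theta$. With this scaling,
\begin{equation}
\label{equation:translation}
x_a(z)\,x_a(z+a)=1 .
\end{equation}
\end{lemma}
\begin{proof}
By the seesaw theorem there is a rational function $\Phi$ on $A\times A$ with divisor
\[
\sigma^*\Theta+\delta^*\Theta-2(\Theta\times A)-2(A\times\Theta),
\]
and by the K\"unneth formula $\Phi=\sum_{a,b}\mu_{a,b}\,x_a(z)x_b(w)$ for some $\mu_{a,b}\in k$. For $D\in\fg$, the diagonal vector field $(D,D)$ kills all functions pulled back by $\sigma$ or $\delta$, because the characteristic is $2$. It also kills squares. So $(D,D)\Phi/\Phi$ is regular, hence constant. This means that $a+b$ takes a single value $e$ over all pairs with $\mu_{a,b}\neq0$.

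Write $\mu_a:=\mu_{a,a+e}$. For $c\in G$, the restriction of $\sum_a\mu_aX_a(z)X_{a+e}(w)$ to $w=c$ has divisor $2\Theta_c$, so it is a nonzero multiple of $X_c$. Thus $\mu_aX_{a+e}(c)\neq0$ if and only if $a=c$. It follows that every $\mu_a$ is nonzero and that $e$ is the only point of $G$ outside $\Theta$.

Now assume $e=0$. Scale $\Phi$ so that $\mu_0=1$, and replace $x_a$ by $\mu_a^{1/2}x_a$. This gives the required scaling, which is unique since square roots in $k$ are unique.

Comparing divisors gives constants $\mu,\nu$ with
\[
x_a(z+a)=\frac{\mu}{x_a(z)},\qquad \Phi(z+a,w+a)=\frac{\nu\,\Phi(z,w)}{x_a(z)x_a(w)} .
\]
The terms of weight $0$ in the second equation give $\nu=1$. The terms of weight $a$ give $\mu^2=\nu$. Hence $\mu=1$.
\end{proof}

\begin{notation}
\label{notation:normalization}
From now on $0\notin\Theta$, the $x_a$ are scaled as in Lemma \ref{lemma:addition}, and
\[
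\Phi(z,w):=\sum_{a\in G}x_a(z)x_a(w).
\]
For $a,b\in G$ we have $X_a(b)\neq0$ if and only if $a=b$.
\end{notation}

\subsection{Logarithmic derivatives and theta constants}
\label{subsection:wp}

Let $F:A\to A'$ be the relative Frobenius and $V:A'\to A$ the Verschiebung, so $V\circ F=[2]$. Since $A$ is ordinary, $V$ is \'etale, and we identify the invariant vector fields on $A'$ with $\fg$.

The Frobenius twist $\Theta'\subset A'$ of $\Theta$ satisfies $F^*\Theta'=2\Theta$, so $F^*V^*\Theta\sim4\Theta=F^*(2\Theta')$. Therefore $V^*\Theta-2\Theta'$ is numerically trivial, and its class lies in the divisible group $\pic^0(A')$. So there is a rational function $\vartheta$ on $A'$ with
\[
\dv\vartheta\equiv V^*\Theta \pmod 2 .
\]
For $D,E\in\fg$ define
\[
\zeta_D:=\frac{D\vartheta}{\vartheta},\qquad \wp_{D,E}:=E\zeta_D=D\zeta_E .
\]
Another choice of $\vartheta$ changes $\zeta_D$ by a constant and leaves $\wp_{D,E}$ unchanged. In particular this applies to the translates of $\vartheta$ by $\ker V$. Hence $\wp_{D,E}$ is a well defined rational function on $A$.

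Near any point of $A'$ we can write $\vartheta=th^2$, with $t$ a local equation of $V^*\Theta$. Then
\begin{equation}
\label{equation:local}
\zeta_D=\frac{Dt}{t},\qquad \wp_{D,E}=\frac{t\,DEt+Dt\,Et}{t^2}.
\end{equation}
So the poles of $\wp_{D,E}$ are bounded by $2\Theta$. Differentiating local equations of $\Theta$ along $D$ defines a section $\gamma_D\in H^0(\Theta,\sco_\Theta(\Theta))$, and \eqref{equation:local} shows that $\theta^2\wp_{D,E}$ restricts to $\gamma_D\gamma_E$ on $\Theta$. The map $D\mapsto\gamma_D$ is injective, because its composite with the coboundary map to $H^1(A,\sco_A)$ is the differential of the principal polarization.

\begin{lemma}
\label{lemma:constants}
There are unique constants $c_a\in k$, for $0\neq a\in G$, such that for all $D,E\in\fg$,
\begin{equation}
\label{equation:expansion}
\wp_{D,E}=\sum_{a\neq0}c_a\,a(D)\,a(E)\,x_a .
\end{equation}
On $\Theta$ we have
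\begin{equation}
\label{equation:gauss}
\gamma_D\gamma_E=\sum_{a\neq0}c_a\,a(D)\,a(E)\,X_a|_\Theta .
\end{equation}
The divisor $\Theta$ is smooth at $a\neq0$ if and only if $c_a\neq0$. In that case its tangent space at $a$ is $\ker\omega_a$.
\end{lemma}
\begin{proof}
Write $\wp_{D,E}=\sum_a\beta_a(D,E)x_a$, where the $\beta_a$ are symmetric bilinear forms. Since invariant vector fields commute, $D'\wp_{D,E}=D\wp_{D',E}$, so
\[
a(D')\beta_a(D,E)=a(D)\beta_a(D',E).
\]
For $a\neq0$ this shows that $\beta_a(D,E)=0$ whenever $a(D)=0$. By symmetry, $\beta_a$ is a multiple of $a\otimes a$. If $D^2=D$, then $\wp_{D,E}=D^2\zeta_E=D\wp_{D,E}$ has no term of weight $0$. Such $D$ span $\fg$, so $\beta_0=0$. This proves \eqref{equation:expansion}, and \eqref{equation:gauss} follows by restriction.

Evaluating \eqref{equation:gauss} at $a\neq0$ gives $\gamma_D(a)\gamma_E(a)=c_a\,a(D)a(E)X_a(a)$, where $X_a(a)\neq0$. The last two assertions follow by taking $E=D$.
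\end{proof}

\begin{lemma}
\label{lemma:log-phi}
For $D,E\in\fg$ acting on the variable $z$,
\[
E\left(\frac{D\Phi}{\Phi}\right)=\wp_{D,E}(z+w)+\wp_{D,E}(z-w).
\]
\end{lemma}
\begin{proof}
On $A'\times A'$, the pullback of $\Phi$ and the function $\vartheta(z+w)\vartheta(z-w)$ have the same divisor modulo $2$. Hence $D\Phi/\Phi$ and $\zeta_D(z+w)+\zeta_D(z-w)$ differ by a constant. Now apply $E$.
\end{proof}

\section{The Gauss map and the smooth $2$-torsion points}
\label{section:gauss}

In this section and the next, $A$ is ordinary and indecomposable. Put
\[
S:=\{a\in G : a\neq0,\ c_a\neq0\},
\]
so that $n(A)=|S|$ by Lemma \ref{lemma:constants}. Let $\bp^{g-1}$ be the space of lines in $\fg^\vee$, with homogeneous coordinate ring $\sym^\bullet\fg$. The sections $\gamma_D$ define the Gauss map $\gamma:\Theta^{\mathrm{sm}}\to\bp^{g-1}$.

\subsection{The lower bound}

\begin{lemma}
\label{lemma:dominant}
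The Gauss map is dominant.
\end{lemma}
\begin{proof}
Since $\Theta$ is integral and $D\mapsto\gamma_D$ is injective, the image of $\gamma$ is irreducible and lies in no hyperplane. So it contains a point $[\omega]$ such that $\omega$ lies in none of the finitely many subspaces $G'\otimes k$, where $G'$ runs over the proper subgroups of $G$.

If $\gamma$ is not dominant, all its nonempty fibers have positive dimension. Choose a smooth, irreducible, locally closed curve $T\subset\gamma^{-1}([\omega])$. Then $\omega|_T=0$. Each $\omega_a$ is locally the logarithmic differential of a unit, so $\omega_a|_T$ is logarithmic. By Lemma \ref{lemma:cartier}, the kernel of the restriction map $G\otimes k\to H^0(T,\Omega^1_T)$ has the form $G'\otimes k$. It contains $\omega$, so $G'=G$. This is impossible, because invariant forms generate $\Omega^1_T$.
\end{proof}

By linearity, \eqref{equation:gauss} says that for every quadratic form $Q\in\sym^2\fg$,
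\begin{equation}
\label{equation:quadric}
Q(\gamma)=\sum_{a\in S}c_a\,Q(a)\,X_a|_\Theta .
\end{equation}

\begin{proposition}
\label{proposition:bound}
No nonzero quadratic form on $\fg^\vee$ vanishes on $S$. In particular $S$ generates $G$, and $|S|\geq\binom{g+1}{2}$.
\end{proposition}
\begin{proof}
If $Q$ vanishes on $S$, then $Q(\gamma)=0$ by \eqref{equation:quadric}, so $Q=0$ by Lemma \ref{lemma:dominant}. Applying this to squares of linear forms shows that $S$ generates $G$. The inequality holds because $\dim\sym^2\fg=\binom{g+1}{2}$.
\end{proof}

\subsection{The case of equality}

Let $I:=\{0,1,\dots,g\}$. We add subsets of $I$ by symmetric difference. The subsets of even size form a group $G_I\simeq\ff_2^g$.

\begin{proposition}
\label{proposition:graph}
If $|S|=\binom{g+1}{2}$, there is an isomorphism $G\simeq G_I$ taking $S$ to the set of two-element subsets of $I$.
\end{proposition}
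\begin{proof}
By Proposition \ref{proposition:bound}, evaluation on $S$ is an isomorphism $\sym^2\fg\to k^S$. So \eqref{equation:quadric} provides a basis $(Q_a)_{a\in S}$ of $\sym^2\fg$ with $Q_a(\gamma)=X_a|_\Theta$.

Let $K$ be the function field of $\bp^{g-1}$, embedded in $k(\Theta)$ by the Gauss map. Fix a nonzero $D\in\fg$. Regarding $D$ as a linear form $\ell$, put $q_a:=Q_a/\ell^2\in K^\times$. If $t$ is a local equation for $\Theta$ at its generic point, then $q_a$ is the restriction to $\Theta$ of $x_a\,(t/Dt)^2$, which is a unit at that point. Hence
\begin{equation}
\label{equation:dlog}
dq_a/q_a=\omega_a|_\Theta\quad\text{in }\Omega^1_{k(\Theta)/k}.
\end{equation}
Since $S$ generates $G$, these forms span $\Omega^1_{k(\Theta)/k}$. So the map $\Omega^1_{K/k}\otimes_Kk(\Theta)\to\Omega^1_{k(\Theta)/k}$ is surjective. Both sides have dimension $g-1$, so it is also injective.

We claim that for every subset $T\subset S$,
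\begin{equation}
\label{equation:squares}
\sum_{a\in T}a=0\quad\Longleftrightarrow\quad\prod_{a\in T}Q_a\text{ is a square.}
\end{equation}
Put $b:=\sum_{a\in T}a$. The product is a square if and only if $\prod_{a\in T}q_a$ has zero differential in $\Omega^1_{K/k}$. By \eqref{equation:dlog} and the injectivity just proved, this is equivalent to $\omega_b|_\Theta=0$. If this held with $b\neq0$, the Gauss map would be constant, contrary to Lemma \ref{lemma:dominant} and $g\geq2$. This proves \eqref{equation:squares}.

By \eqref{equation:squares}, the rule $a\mapsto\dv Q_a$ extends to an injective homomorphism
\[
\rho:G\to\Div(\bp^{g-1})\otimes\ff_2 .
\]
In particular no $Q_a$ is a square. So each $Q_a$ is either irreducible or the equation of two distinct hyperplanes. Let $r$ be the number of irreducible $Q_a$. Form the graph whose vertices are the hyperplanes that occur and whose edges are the reducible $Q_a$. It has no multiple edges, since the $Q_a$ are linearly independent. Suppose its connected components have $n_1+1,\dots,n_s+1$ vertices, where each $n_i\geq1$.

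The edges of a connected graph span the space of even subsets of its vertices. Computing the dimension of $\rho(G)$ and counting the $Q_a$, we obtain
\[
g=r+\sum_{i=1}^sn_i,\qquad \binom{g+1}{2}\leq r+\sum_{i=1}^s\binom{n_i+1}{2}.
\]
The function $h(n)=\binom{n+1}{2}$ has $h(1)=1$ and $h(m+n)>h(m)+h(n)$ for $m,n\geq1$. So $r+s=1$. As $g\geq2$, we must have $r=0$ and $s=1$, and the graph is the complete graph on $g+1$ vertices. Numbering its vertices by $I$ turns $\rho$ into the required isomorphism.
\end{proof}

\section{Constructing the curve}
\label{section:curve}

Throughout this section we assume the conclusion of Proposition \ref{proposition:graph}, and we identify $G$ with $G_I$. In subscripts we write $ij$ for $\{i,j\}$, and so on. For a subset $s\subset I$ we write $s+i$ for $s+\{i\}$.

For $i\in I$ define $D_i\in\fg$ by $a(D_i)=1$ if $i\in a$ and $a(D_i)=0$ otherwise. Then $D_i^2=D_i$ and $\sum_iD_i=0$. Put $\gamma_i:=\gamma_{D_i}$ and $\wp_{i,j}:=\wp_{D_i,D_j}$. Since $S$ consists of the two-element subsets, Lemma \ref{lemma:constants} gives, for $i\neq j$,
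\begin{equation}
\label{equation:pairs}
\wp_{i,j}=c_{ij}x_{ij},\qquad \gamma_i\gamma_j=c_{ij}X_{ij}|_\Theta,\qquad c_{ij}\neq0 .
\end{equation}
In particular $D_l\wp_{i,j}=0$ when $i,j,l$ are distinct.

\subsection{A Pfaffian identity}

\begin{proposition}
\label{proposition:pfaffian}
Put $f_a:=x_a(z)x_a(w)$. For every $a\in G_I$ and $i\in a$,
\begin{equation}
\label{equation:pfaffian}
f_a=\sum_{j\in a,\ j\neq i}f_{ij}\,f_{a\setminus\{i,j\}} .
\end{equation}
\end{proposition}
\begin{proof}
All derivatives and weights refer to the variable $z$, so $f_a$ is the component of weight $a$ of $\Phi$. Put $m_i:=D_i\Phi/\Phi$. By Lemma \ref{lemma:log-phi} and \eqref{equation:pairs}, we have $D_lD_jm_i=0$ when $i,j,l$ are distinct. So $m_i$ has no component whose weight contains two elements of $I\setminus\{i\}$. We may therefore write $m_i=\sum_{j\in I}m_{i,j}$, where $m_{i,j}$ has weight $\{i\}+\{j\}$. Let $M$ be the square matrix $(m_{i,j})_{i,j\in I}$ over $k(A\times A)$.

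Let $s\subset I$ have odd size. Taking the component of weight $s+i$ in $D_i\Phi=m_i\Phi$ gives
\[
\sum_{j\in I}m_{i,j}f_{s+j}=
\begin{cases}
f_{s+i}&\text{if }i\notin s,\\
0&\text{if }i\in s.
\end{cases}
\]
Let $\mathbf p_s$ be the column vector $(f_{s+j})_{j\in I}$, and let $\mathbf q_s$ be obtained from it by replacing the entries with $j\notin s$ by zero. The displayed equations say that
\[
(1+M)\mathbf p_s=\mathbf q_s .
\]
For $s=\{j\}$, the vector $\mathbf q_s$ is the $j$th standard basis vector, because $f_\emptyset=1$. Hence $1+M$ is invertible, and its inverse is the matrix $U=(f_{\{i\}+\{j\}})_{i,j\in I}$. It follows that $\mathbf p_s=U\mathbf q_s$ for every odd $s$. The $i$th entry of this equation for $s=a\setminus\{i\}$ is \eqref{equation:pfaffian}.
\end{proof}

\begin{corollary}
\label{corollary:three-term}
For distinct $i,j,l,m\in I$, the functions $x_{ij}x_{lm}$, $x_{il}x_{jm}$, $x_{im}x_{jl}$ satisfy a $k$-linear relation in which all three coefficients are nonzero.
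\end{corollary}
\begin{proof}
Call these functions $h_1,h_2,h_3$. Since $k(A)\otimes_kk(A)$ embeds in $k(A\times A)$, equation \eqref{equation:pfaffian} gives
\[
x_{ijlm}\otimes x_{ijlm}=h_1\otimes h_1+h_2\otimes h_2+h_3\otimes h_3 .
\]
The left side has rank one. If $h_1,h_2,h_3$ were linearly independent, the right side would have rank three. So they satisfy a nontrivial relation. The $\Theta_a$ are distinct prime divisors, so $h_1,h_2,h_3$ have distinct divisors and no two are proportional. Hence no coefficient of the relation is zero.
\end{proof}

\subsection{A curve of degree $g$}

We use the following case of the Matsusaka--Ran criterion \cite{Mat,Ran}. A proof in arbitrary characteristic is given by Collino \cite{Col}.

\begin{theorem}[Matsusaka--Ran]
\label{theorem:matsusaka}
Let $B$ be an abelian variety of dimension $g$ over an algebraically closed field, and let $\Xi$ be an ample effective divisor on $B$. If an integral curve $C\subset B$ generates $B$ and $C\cdot\Xi=g$, then $C$ is smooth and $(B,\Xi)$ is its polarized Jacobian.
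\end{theorem}

By Lemma \ref{lemma:constants}, each divisor $\Theta_{ij}$ passes through $0$ and is smooth there, with tangent space $\ker\omega_{ij}$. The forms $\omega_{12},\dots,\omega_{1g}$ are linearly independent and vanish on $D_0$. So near $0$, the scheme $\Theta_{12}\cap\dots\cap\Theta_{1g}$ is a smooth curve tangent to $D_0$. Let $C$ be its irreducible component through $0$, with the reduced structure. For $1\leq j\leq g$, let $e_j\in G$ be the point $\{0,j\}$.

\begin{proposition}
\label{proposition:curve}
The curve $C$ is smooth and hyperelliptic, and $A$ is its polarized Jacobian. For distinct $j,l\in\{1,\dots,g\}$, we have $e_j\in C$, the function $x_{jl}$ vanishes on $C$, and
\[
\dv(x_{0j}|_C)=2[0]-2[e_j].
\]
\end{proposition}
\begin{proof}
We first determine which of the $x_a$ vanish on $C$. Since $0\notin\Theta$, each $x_a$ restricts to a rational function on $C$. As $\omega_{0j}(D_0)=1$, the curve $C$ is transverse to $\Theta_{0j}$ at $0$. So $x_{0j}|_C$ is nonzero and has a double zero there.

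By construction $x_{1j}|_C=0$ for $j\geq2$. For $2\leq j<l\leq g$, Corollary \ref{corollary:three-term} expresses $x_{01}x_{jl}$ as a linear combination of $x_{0j}x_{1l}$ and $x_{0l}x_{1j}$. Hence $x_{jl}|_C=0$ as well.

Next, $x_a|_C=0$ whenever $|a|\geq4$. To see this by induction on $|a|$, choose a nonzero $i\in a$ and restrict \eqref{equation:pfaffian} to $C\times A$. The terms with $j\neq0$ vanish because $f_{ij}$ does. If $0\in a$, the remaining term vanishes because $a\setminus\{0,i\}$ is a smaller nonempty set not containing $0$. Thus the only sections $X_a$ which are not identically zero on $C$ are $\theta^2,X_{01},\dots,X_{0g}$.

We now compute $C\cap\Theta$. Let $z$ be a point of it. Since $|2\Theta|$ has no base points, $X_{0j}(z)\neq0$ for some $j\geq1$. By \eqref{equation:pairs}, $\gamma_j(z)\neq0$. For $l\notin\{0,j\}$ we have $X_{jl}(z)=0$, so \eqref{equation:pairs} gives first $\gamma_l(z)=0$ and then $X_{0l}(z)=0$. So $X_{0j}$ is the only member of our basis which is nonzero at $z$. Lemma \ref{lemma:addition} now gives $\Theta_z+\Theta_{-z}=2\Theta_{0j}$, and hence $z=e_j$.

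At $e_j$, the divisor $\Theta$ is smooth with tangent space $\ker\omega_{0j}$. For $l\notin\{0,j\}$, the divisor $\Theta_{jl}$ is smooth at $e_j$ with tangent space $\ker\omega_{0l}$, because $\{0,j\}+\{j,l\}=\{0,l\}$. These $g$ divisors meet transversally at $e_j$, and all but $\Theta$ contain $C$. So if $e_j\in C$, then $C$ is smooth and transverse to $\Theta$ at $e_j$.

The function $x_{0j}|_C$ is nonconstant, so it has a pole, which must lie on $\Theta$. Suppose $e_l\in C$ with $l\neq j$. At that point $\theta^2|_C$ vanishes to order $2$, while $X_{0j}|_C$ vanishes to order at least $2$, since its divisor $2\Theta_{0j}$ contains $e_l$. So the pole is not at $e_l$. Therefore $e_j\in C$, and the polar divisor of $x_{0j}|_C$ is $2[e_j]$. This gives the stated divisor.

We conclude that $C\cdot\Theta=g$. The abelian subvariety generated by $C$ contains $e_1,\dots,e_g$, hence all $2^g$ points of $G$. An abelian variety of dimension $d$ over $k$ has at most $2^d$ two-torsion points, so this subvariety is $A$. By Theorem \ref{theorem:matsusaka}, $C$ is smooth with polarized Jacobian $A$. It is hyperelliptic because $x_{01}|_C$ has degree $2$.
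\end{proof}

\section{Theta constants of hyperelliptic curves}
\label{section:hyperelliptic}

Let $C$ now be the curve \eqref{equation:curve}, let $A=\pic^0C$, and let $H$ be the polar divisor of $u$. Then $2P_i\sim H$ and $K_C\sim(g-1)H$.

\subsection{Multiplicities at $2$-torsion points}

Send $a\in G_I$ to the class of $\sum_{i\in a}P_i-\frac{|a|}{2}H$. This defines a homomorphism $G_I\to A[2](k)$. If $a$ is in its kernel, then $\prod_{i\in a}(u-b_i)$ is a square in $k(C)$, so $\sum_{i\in a}du/(u-b_i)=0$ and $a=\emptyset$. The homomorphism is thus an isomorphism, and we use it to identify $G$ with $G_I$. Note that $\{i,j\}$ is the class of $P_i-P_j$.

Put $\eta:=\sum_{i\in I}P_i-H$, so that $2\eta\sim K_C$. Let $W_{g-1}\subset\pic^{g-1}C$ be the locus of effective classes.

\begin{lemma}
\label{lemma:multiplicities}
We have $\Theta=W_{g-1}-\eta$, and $\mult_a\Theta=|a|/2$ for all $a\in G_I$. In particular $S$ is the set of two-element subsets of $I$, and $n(A)=\binom{g+1}{2}$.
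\end{lemma}
\begin{proof}
The theta divisor $W_{g-1}-\eta$ is symmetric by Serre duality. For $a\neq\emptyset$,
\begin{equation}
\label{equation:characteristic}
\eta+a\sim\sum_{i\notin a}P_i+\left(\frac{|a|}{2}-1\right)H .
\end{equation}
Canonical divisors on $C$ are the pullbacks of effective divisors of degree $g-1$ on $\bp^1$. Hence
\[
h^0(\eta+a)=h^0(K_C-\eta-a)=g-(g+1-|a|)-\left(\frac{|a|}{2}-1\right)=\frac{|a|}{2}.
\]
The Riemann singularity theorem, valid in every characteristic \cite{Kem}, says that this is the multiplicity of $W_{g-1}$ at $\eta+a$. So $W_{g-1}-\eta$ contains every nonzero point of $G$. By Lemma \ref{lemma:addition} it does not contain $0$, and it is the divisor $\Theta$ of Notation \ref{notation:normalization}.
\end{proof}

\subsection{The Thomae formula}

\begin{proof}[Proof of Theorem \ref{theorem:thomae}]
The first assertion follows from Lemmas \ref{lemma:constants} and \ref{lemma:multiplicities}. These also show that the results of \S\ref{section:curve} apply to $A$.

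Embed $C$ in $A$ by $P\mapsto P-P_0$. For $j\geq2$, the class $P-P_0+\eta+\{1,j\}$ is effective by \eqref{equation:characteristic}. So the image of $C$ passes through $0$ and lies in $\Theta_{12}\cap\dots\cap\Theta_{1g}$. It is therefore the curve of Proposition \ref{proposition:curve}, and $P_j$ maps to $e_j$.

Fix $j\geq1$. By \eqref{equation:pairs} and Proposition \ref{proposition:curve}, $\wp_{0,j}|_C$ has divisor $2P_0-2P_j$. So for some $\kappa\in k^\times$,
\[
\wp_{0,j}|_C=\kappa\,\frac{u-b_0}{u-b_j}=\kappa+\frac{\kappa(b_j-b_0)}{u-b_j}.
\]
Since $\sum_lD_l=0$ and $\wp_{j,l}|_C=0$ for $l\notin\{0,j\}$, we have $\wp_{j,j}|_C=\wp_{0,j}|_C$. On the other hand, $D_j^2=D_j$ gives
\[
\wp_{j,j}=\zeta_{D_j}^2+\zeta_{D_j}\quad\text{on }A' .
\]
The function $\zeta_{D_j}$ is regular outside $V^{-1}(\Theta)$, and $V$ is \'etale. Hence $\wp_{0,j}|_C$ has the form $h^2+h$ in the completion $L$ of $k(C)$ at $P_j$.

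The field $L$ is a quadratic extension of $L_0:=k((u-b_j))$. Every element of $k[[u-b_j]]$ has the form $h^2+h$. So the classes of $\kappa(b_j-b_0)/(u-b_j)$ and of $\alpha_j/(u-b_j)$ in $L_0/\{h^2+h\}$ both become trivial in $L$, the second by \eqref{equation:curve}. An element of $L_0$ with a simple pole is never of the form $h^2+h$. Thus both classes are nonzero, and they are equal only if their numerators are. By Artin--Schreier theory a quadratic extension kills at most one nonzero class. Therefore $\kappa(b_j-b_0)=\alpha_j$.

We have proved the first of the following formulas, and the second follows by exchanging the indices $0$ and $j$:
\[
c_{0j}\,x_{0j}(P-P_0)=\frac{\alpha_j}{b_j-b_0}\cdot\frac{u(P)-b_0}{u(P)-b_j},\qquad
c_{0j}\,x_{0j}(P-P_j)=\frac{\alpha_0}{b_0-b_j}\cdot\frac{u(P)-b_j}{u(P)-b_0}.
\]
The points $P-P_0$ and $P-P_j$ differ by $\{0,j\}$. Multiplying the two formulas and using \eqref{equation:translation} gives \eqref{equation:thomae} for $i=0$. The numbering of the Weierstrass points was arbitrary, so \eqref{equation:thomae} holds for all $i\neq j$.

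For the last assertion, put $\mathbf v_i:=\alpha_i^{-1/2}(b_i,1)\in k^2$. Then \eqref{equation:thomae} says that $c_{ij}^{-1}=\det(\mathbf v_i,\mathbf v_j)$. Once the coordinate $u$ is chosen, the $\alpha_i$ are determined by the curve, by Artin--Schreier theory as above. Replacing $u$ by $(pu+q)/(ru+s)$ with $ps-qr=1$ replaces $\alpha_i$ by $\alpha_i/(rb_i+s)^2$, and so acts on the $\mathbf v_i$ by the corresponding element of $\SL_2(k)$. Hence ordinary hyperelliptic curves with ordered Weierstrass points correspond to $\SL_2(k)$-orbits of $(g+1)$-tuples of pairwise independent vectors in $k^2$. These orbits are classified by the determinants $\det(\mathbf v_i,\mathbf v_j)\in k^\times$, which are subject exactly to the Pl\"ucker relations.
\end{proof}

\section{Proof of Theorem \ref{theorem:main}}
\label{section:proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
The inequality is Proposition \ref{proposition:bound}.

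If (1) holds, use the basis $\{0,1\},\dots,\{0,g\}$ of $G_I$. A sum of three or more distinct basis elements is a subset of size at least $4$, so Lemma \ref{lemma:multiplicities} gives (3).

If (3) holds, then $n(A)\leq g+\binom g2=\binom{g+1}{2}$, and (2) follows from the inequality.

If (2) holds, Propositions \ref{proposition:graph} and \ref{proposition:curve} give (1).

It remains to compare (2) and (4). Let $W$ be the span of the $\wp_{D,E}$. By \eqref{equation:expansion}, $W$ is the image of the linear map
\[
\sym^2\fg\to\bigoplus_{a\in S}k\,x_a,\qquad Q\mapsto\sum_{a\in S}c_aQ(a)x_a .
\]
This map is injective by Proposition \ref{proposition:bound}, so $\dim W=\binom{g+1}{2}$. If (2) holds, then $W$ is the whole direct sum, which is stable under $\fg$. Conversely, a $\fg$-stable subspace contains the weight components of each of its elements. So if $W$ is stable, it contains $x_a$ for every $a\in S$, and $|S|=\dim W=\binom{g+1}{2}$.
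\end{proof}

\end{document}
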